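\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
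\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\p}{\partial}
\newcommand{\bO}{\overline{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\MHM}{MHM}
\numberwithin{equation}{section}

\begin{document}
\title{Spherical Varieties, Tautological Systems and\\ Mixed Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected reductive group act linearly on an irreducible cone with a dense Borel orbit. We prove that the associated tautological system underlies a complex mixed Hodge module for every real parameter. No normality or resonance condition is needed. This covers all homogeneous GKZ-systems and Kapranov's hypergeometric systems on reductive groups. For a rational parameter the system is a direct summand of a rational mixed Hodge module, so its local monodromy is quasi-unipotent.
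\end{abstract}

\section*{Introduction}

A GKZ-hypergeometric system \cite{GKZ} is built from a linear action of a torus, the closure $Y$ of an orbit, and a parameter $\beta$. The same construction works for any algebraic group $G$. It was studied by Hotta \cite{Ho} and, for a reductive group acting on itself from both sides, by Kapranov \cite{Ka}. Lian, Song and Yau \cite{LSY} named the resulting $\cD$-modules tautological systems and used them to study periods of hypersurfaces in non-toric varieties.

Reichelt \cite[Theorems 3.5, 3.6]{Re} proved that a homogeneous GKZ-system underlies a mixed Hodge module if $\beta$ is integral and avoids either the strongly resonant set or a dual set. For rational $\beta$ with the same restriction he obtained a direct summand of a mixed Hodge module. His proof rests on the theorem of Schulze and Walther \cite{SW} that the Fourier-Laplace transform of such a system is a direct image from the torus. Steiner \cite{St} combined direct and proper direct images, and thereby reached all parameters for normal toric $Y$ and some further ones for non-normal $Y$. For certain parameters in the normal case, the Hodge and weight filtrations are computed in \cite{RS} and \cite{RW}. The latter paper also asks which other parameters admit a Hodge structure.

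Beyond tori, G\"orlach, Reichelt, Sevenheck, Steiner and Walther \cite{GRSSW} treated cones over projective homogeneous spaces, which consist of two orbits; see also \cite{GS, GRSW}. Fu and Li \cite{FL} related a variant of Kapranov's system to a direct image from the group. In \cite{Re, St, GRSSW} the Hodge structure is found by writing the system in terms of direct images of a local system on the open orbit.

In this paper $G$ is any connected reductive group and $Y$ is any irreducible $G$-stable cone with a dense Borel orbit, normal or not. We prove:
\begin{quote}
\emph{A non-zero tautological system of $Y$ underlies a complex mixed Hodge module if and only if $\beta$ is real (Theorem \ref{thm:main}). If $\beta$ is rational, it is a direct summand of a rational mixed Hodge module (Theorem \ref{thm:rat}).}
\end{quote}
The same holds for the higher homology modules which generalize Euler-Koszul homology. For a torus this removes the resonance conditions from the theorems of \cite{Re}. Other examples are Kapranov's systems and cones over arbitrary linearized projective embeddings of symmetric or horospherical varieties.

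We do not look for a description by direct images. Instead we attach to a $\cD$-module natural self-extensions which obstruct a Hodge structure. Before the Euler equations are imposed, the system is acted on by the algebra of invariant differential operators of the open orbit, and the obstructions commute with this algebra. We show that a self-extension with this property is trivial. The main inputs are Knop's Harish-Chandra isomorphism and vanishing theorem \cite{Kn1}. The principle that rigid objects carry Hodge structures goes back to Simpson \cite{Si}, and our lifting of projective objects follows an idea of Beilinson, Ginzburg and Soergel \cite[\S 4.5]{BGS}.

The paper has three sections. The first introduces the systems and uses Beilinson-Bernstein localization to turn their infinitesimal thickenings into holonomic modules. The second proves the rigidity statement (Theorem \ref{thm:rigid}). The third gives a criterion for the existence of a Hodge structure (Proposition \ref{prop:crit}) and deduces the main results.

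\section{Tautological systems}

In this section we write the Fourier-Laplace transform of a tautological system as a quotient of a bimodule $N$, and we describe a category of holonomic modules which sees the completion of $N$.

Let $G$ be a connected complex reductive group and $B=TU$ a Borel subgroup. The Lie algebras of $G,B,T,U$ are $\fg,\fb,\ft,\fn$. Let $V$ be a finite-dimensional $G$-module with coordinates $\lambda_i$, and let $V'$ be its dual with coordinates $\mu_i$. An element $\xi\in\fg$ acts on $\CC[V']$ as a vector field $\xi_{V'}=\sum a_{ij}(\xi)\mu_j\p_{\mu_i}$.

Throughout, $Y\subset V'$ is an irreducible closed $G$-stable subvariety \emph{with a dense $B$-orbit}. We write $I$ for its ideal and $O$ for its open $G$-orbit. Then $B$ has finitely many orbits in $Y$, so every $G$-orbit in $Y$ is spherical, and the $G$-module $\CC[O]\supset\CC[Y]$ is multiplicity free (see \cite[\S 25]{Ti}). Let $\beta:\fg\to\CC$ be a Lie algebra character. It is called real (resp.\ rational) if it lies in $X^*(G)\otimes\RR$ (resp.\ $X^*(G)\otimes\QQ$).

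\begin{defn}[\cite{Ho, Ka, LSY}]
The tautological system $\cM_Y^\beta$ is the quotient of $\cD_V$ by the left ideal generated by
\[
f(\p_\lambda)\quad(f\in I),\qquad \sum_{i,j}a_{ij}(\xi)\lambda_i\p_{\lambda_j}-\beta(\xi)\quad(\xi\in\fg).
\]
\end{defn}

\begin{ex}[I]
Let $G$ be a torus, let the weights of the $\mu_i$ be the columns of a matrix $A$, and let $O$ be the orbit of $(1,\ldots,1)$. Then $\cM_Y^\beta$ is the GKZ-system $\cM_A^\beta$. If $A$ is homogeneous, $Y$ is a cone.
\end{ex}

\begin{ex}[II]
Let $H$ be a connected reductive group with representations $E_1,\ldots,E_s$. Take $G=H\times H$ and let $Y$ be the closure of the image of $H$ in $\bigoplus\End(E_j)$. This gives Kapranov's systems. Here $Y$ is non-normal already for $H=\CC^*\times SO_3\subset\End(\CC^3)$: the coordinate $t$ of $\CC^*$ does not lie in $\CC[Y]$, but $t^2$ and $t^3$ do.
\end{ex}

Let $D$ be the Weyl algebra of $V'$. On $V'$ we work with right modules, identified with left modules in the usual way. Let $\cW$ be the category of weakly equivariant modules, i.e.\ right $D$-modules $M$ with a compatible rational $G$-action. If $\xi_G$ is the derivative of this action, then
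\begin{equation}\label{eq:left}
\xi\cdot m:=\xi_G(m)+m\,\xi_{V'}
\end{equation}
is a left action of $\fg$ which commutes with $D$. So $\cW$ is linear over the center $\fZ$ of $U(\fg)$. We denote by $\fm\subset\fZ$ the annihilator of the one-dimensional module $\CC_\beta$.

For an equivariant $\CC[V']$-module $F$ put $F_D:=F\otimes_{\CC[V']}D\in\cW$. This is an exact functor, and for finitely generated $F$ we have
\begin{equation}\label{eq:adj}
\Ext^j_\cW(F_D,M)=\Ext^j_{\CC[V']}(F,M)^G .
\end{equation}
We view $\sum f_\alpha\otimes\p^\alpha\in F_D$ as a differential operator from $\CC[V']$ to $F$. Applying it to monomials shows, by induction on $|\alpha|$, that it takes values in a submodule $F'$ if and only if it lies in $F'_D$. The action \eqref{eq:left} is composition with the action on $F$. In particular, an element of $\fZ$ which kills $F$ also kills $F_D$.

\begin{defn}
We set $N:=\CC[Y]_D=D/ID$, $N_k:=N/\fm^kN$ and
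\[
\hM^\beta_{Y,i}:=\Tor_i^{U(\fg)}(\CC_\beta,N).
\]
The anti-isomorphism $\mu_j\mapsto\p_{\lambda_j}$, $\p_{\mu_j}\mapsto\lambda_j$ turns $\hM^\beta_{Y,i}$ into a left $\cD_V$-module $\cM^\beta_{Y,i}$, its Fourier-Laplace transform.
\end{defn}

We have $\cM^\beta_{Y,0}=\cM^\beta_Y$. In Example (I) the $\cM^\beta_{Y,i}$ are the Euler-Koszul homology modules of \cite{MMW}; for general groups compare \cite{GS}.

Let $\cW_\fm\subset\cW$ consist of the finitely generated modules which are supported on $Y$ and killed by a power of $\fm$. Let $\cC$ be the category of finitely generated $D$-modules supported on $Y$ on which the $\xi_{V'}$, $\xi\in\fb$, act locally finitely, with generalized $\ft$-weights in $\beta+X^*(T)$. It is closed under subquotients and extensions of $D$-modules. For $M\in\cW_\fm$ let $\Phi(M)$ be the generalized $\beta$-eigenspace of the left action of $\ft$ on $M/\fn M$.

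\begin{prop}\label{prop:loc}
The functor $\Phi:\cW_\fm\to\cC$ is an equivalence.
\end{prop}
\begin{proof}
Let $\widetilde\cD$ be the sheaf on $G/B$ of $T$-invariant differential operators on $G/U$. It contains $S(\ft)$ as a central subalgebra, and its fibre at the base point is $U(\fg)/\fn U(\fg)$. The weight $\beta$ belongs to a one-dimensional module, so it is a regular dominant parameter. We use the localization theorem with generalized central character (\cite[\S 3.3]{BB}, \cite[\S 1]{BG}). It says that the generalized $\beta$-eigenspace of $\widetilde\cD\otimes_{U(\fg)}-$ gives an equivalence from $\fg$-modules with locally nilpotent $\fm$ to $\widetilde\cD$-modules with locally nilpotent $\xi-\beta(\xi)$, $\xi\in\ft$. The inverse is the functor of global sections, and higher cohomology vanishes.

Both functors respect $G$-actions and commuting $D$-actions, and an equivariant sheaf on $G/B$ is determined by its fibre. Hence $\Phi$ identifies the $\fm$-power torsion objects of $\cW$ with the weakly $B$-equivariant $D$-modules on which, for the action \eqref{eq:left}, $\fn$ acts by zero and the $\xi-\beta(\xi)$, $\xi\in\ft$, act locally nilpotently.

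On such a module the $B$-action is determined by the $D$-action. Indeed $\xi_B=-\xi_{V'}$ for $\xi\in\fn$, and $\beta(\xi)-\xi_B$ is the semisimple part of $\xi_{V'}$ for $\xi\in\ft$. Conversely, these formulas define a $B$-action on each object of $\cC$. The equivalence preserves noetherian objects and the condition on supports.
\end{proof}

We transport the action of $\fZ$ to $\cC$.

\begin{lem}\label{lem:simples}
The objects of $\cC$ are regular holonomic. There are finitely many simple ones, each the minimal extension of a rank one local system on a $B$-orbit. These local systems are unitary if $\beta$ is real and have finite order if $\beta$ is rational.
\end{lem}
\begin{proof}
Local finiteness puts the characteristic variety inside the union of the conormal bundles of the $B$-orbits in $Y$, which gives holonomicity. A simple object is the minimal extension of an irreducible connection on one orbit. The nilpotent part of $\xi_{V'}$, $\xi\in\ft$, is $D$-linear and so vanishes on a simple object. Therefore the pull-back of the connection to $B$ is a sum of regular rank one connections with monodromy $\exp(\pm2\pi\sqrt{-1}\beta)$. The orbit is the product of a torus and an affine space. Its fundamental group is thus abelian, and the image of $\pi_1(B)$ has finite index in it. All claims follow.
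\end{proof}

Let $a_T:T\times V'\to V'$ and $a_G:G\times V'\to V'$ be the action maps. We write $\cL$ for a rank one connection on $T$ or $G$ with monodromy $\exp(\pm2\pi\sqrt{-1}\beta)$. Which sign is needed depends on conventions and will not matter.

\begin{lem}\label{lem:functors}
For $Q\in\cC$ the following holds, functorially in $Q$.
\begin{enumerate}
\item $Q/\fm Q\simeq\cH^{\dim T}a_{T\dag}(\cL\boxtimes Q)$, where $\dag$ denotes the proper direct image. The projection from $Q$ is the Gysin morphism of $\{1\}\subset T$.
\item $F_i(Q):=\Tor_i^{U(\fg)}(\CC_\beta,\Phi^{-1}Q)$ is a cohomology module of $a_{G+}(\cL\boxtimes Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The Harish-Chandra map $\fZ\to S(\ft)$ is \'etale at $\beta$. So $\fm Q$ is the sum of the images of the nilpotent parts of the $\xi_{V'}$, $\xi\in\ft$. These are the logarithms of the unipotent part of the monodromy of $Q$ along $T$. The twist by $\cL$ cancels the semisimple part, and the top cohomology of $T$ with compact support computes the coinvariants of $\pi_1(T)$.

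2. Let $M=\Phi^{-1}Q$ and let $\widetilde M$ be its localization. As $\fg$ is unimodular, $F_i(Q)=\Ext_\fg^{\dim\fg-i}(\CC_\beta,M)$. The weight $\beta$ occurs in $H_*(\fn,\CC_\beta)$ only in degree $0$. Adjunction therefore gives $R\Hom_\fg(\CC_\beta,M)=R\Hom_{\widetilde\cD}(\widetilde\CC_\beta,\widetilde M)$. If we regard $\widetilde M$ as a monodromic $\cD$-module on $G/U\times V'$, this is its de Rham cohomology along $G/U$, twisted by $\cL$. The map $G\times V'\to G/U\times V'$, $(g,x)\mapsto(gU,gx)$, is a bundle of affine spaces, and it pulls $\widetilde M$ back to $\cO_G\boxtimes Q$. So we obtain a shift of $a_{G+}(\cL\boxtimes Q)$.
\end{proof}

\section{Invariant Differential Operators and Self-extensions}

In this section we prove that the completion of $N$ is rigid in a suitable sense. Let $Z:=\Gamma(O,\cD_O)^G$. Since $\CC[O]$ is multiplicity free, $Z$ preserves $\CC[Y]$. It therefore acts by composition on $N$ and on the $N_k$, through endomorphisms in $\cW$. The $\Ext$ groups between these objects become $Z$-bimodules. We call an element $e$ of a $Z$-bimodule \emph{central} if $\zeta e=e\zeta$ for all $\zeta\in Z$.

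\begin{thm}\label{thm:rigid}
Let $\beta$ be arbitrary.
\begin{enumerate}
\item The only central element of $\varprojlim_k\Ext^1_\cW(N,N_k)$ is zero.
\item For $l\gg k\gg0$ the module $\hM^\beta_{Y,i}$ is isomorphic to the image of $\Tor_i^{U(\fg)}(\CC_\beta,N_l)\to\Tor_i^{U(\fg)}(\CC_\beta,N_k)$.
\end{enumerate}
\end{thm}

We will work first on the open orbit, then on $Y$, and then pass to the completion. Up to Proposition \ref{prop:orbit}, $O$ may be any quasi-affine spherical homogeneous space. It has a smooth complete toroidal embedding $\bO$. Let $\cA$ be the sheaf of differential operators on $\bO$ which are logarithmic along $\bO\setminus O$. We recall the facts we need. The first two can be found in \cite[\S\S 29, 30]{Ti}, the next two are from \cite[Theorems 4.1, 6.5 and \S 7]{Kn1}, and the last is from \cite{Br, Kn2}.

\begin{thm}\label{thm:Knop}
\begin{enumerate}
\item $\bO\setminus O$ is a normal crossing divisor with smooth components $\Sigma_1,\ldots,\Sigma_r$, and $\fg$ generates the logarithmic tangent bundle.
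\item Let $P\supset B$ be the stabilizer of the open $B$-orbit and $U_P$ its unipotent radical. For a suitable choice of $T$ there is a $P$-stable open subset $\bO_0\simeq U_P\times\overline A$ which meets every $G$-orbit. Here $\overline A$ is a smooth toric variety under a quotient $A$ of $T$, and $\bO_0\cap O=U_P\times A$. The fan of $\overline A$ is supported on the cone $\cV$ of $G$-invariant valuations.
\item $H^1(\bO,\cA)=0$ and $Z\subset\Gamma(\bO,\cA)$.
\item Put $\Lambda=X^*(A)$ and $\fa^*=\Lambda\otimes\CC$, and let $f_\chi$ be a $B$-eigenfunction of weight $\chi\in\Lambda$. For $\zeta\in Z$ we have $\zeta f_\chi=\zeta_0(\chi)f_\chi$ with a polynomial $\zeta_0$. The map $\zeta\mapsto\zeta_0$ is an isomorphism from $Z$ onto the polynomial ring $\CC[\fa^*]^{W_O}$, where the finite group $W_O$ acts by affine ($\rho$-shifted) transformations.
\item The linear part of $W_O$ is a reflection group with fundamental chamber $\cV$, and $\cV$ contains the image of the antidominant Weyl chamber.
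\end{enumerate}
\end{thm}

For a finite-dimensional $G$-module $E$ put $\cA^E=\End(E)\otimes\cA$. The diagonal action on $E\otimes\cO$ gives a homomorphism $U(\fg)\to\Gamma(\cA^E)$. For $a\in\mathbb N^r$ we have the $\cA^E$-bimodule $\cA^E(a)=\cO(\sum a_i\Sigma_i)\cA^E$, and
\begin{equation}\label{eq:limit}
H^j(O,\End(E)\otimes\cD_O)=\varinjlim_aH^j(\bO,\cA^E(a)).
\end{equation}
The sheaf of rings $\cA^E_i=\cA^E/\cO(-\Sigma_i)\cA^E$ has a canonical central, $G$-invariant section $\vartheta_i$. It is the class of $x\p_x$, where $x$ is a local equation of $\Sigma_i$. For $a_i\geq1$ let $\cA^E_i(a)=\cA^E(a)/\cO(-\Sigma_i)\cA^E(a)$. This is an $\cA_i^E$-bimodule, and its sections $q$ satisfy
\begin{equation}\label{eq:shift}
\vartheta_i\,q=q\,(\vartheta_i-a_i).
\end{equation}
We omit $E$ if $E=\CC$.

\begin{lem}\label{lem:orbitfinite}
\begin{enumerate}
\item The $\fZ$-modules $H^j(\cA^E(a))^G$ and $\Gamma(\cA_i^E)^G$ are finitely generated. In particular $\vartheta_i$ is integral over $\fZ$.
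\item For $0\neq\zeta\in Z$ we have $\ord\zeta=\deg\zeta_0$.
\item For homogeneous vector bundles $\cE,\cE'$ on $O$, the localization at $\fm$ of $H^j(O,\cE'\otimes\cD_O\otimes\cE^\vee)^G$ is finitely generated over $\fZ_\fm$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Filter by order. The graded sheaves are coherent on the logarithmic cotangent bundle, which is closed in $\bO\times\fg^*$. Their cohomology is thus finitely generated over $S(\fg)$, and its invariants are finitely generated over $S(\fg)^G=\gr\fZ$. The spectral sequence of the filtration gives the claim.

2. By the same argument $\gr Z$ is a finitely generated domain. Its dimension is $\dim Z=\dim\fa^*$. The image of the homomorphism $\gr Z\to\CC[\fa^*]$ induced by $\zeta\mapsto\zeta_0$ contains the restrictions of all Weyl group invariants on $\ft^*$. So the image has dimension $\dim\fa^*$ as well, and the homomorphism is injective.

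3. As $O$ is quasi-affine, $\cE'$ and $\cE^\vee$ are quotients of $E\otimes\cO$ and $E^*\otimes\cO$ for some $E$. By descending induction on $j$ it suffices to treat $\End(E)\otimes\cD_O$. Choose a monic $c\in\fZ[t]$ with $c(\vartheta_i)=0$ in $\cA_i^E$. The left and right actions of $\fZ$ agree on $H^j(\cA_i^E(a))^G$, because the commutator with $\fg$ is the derivative of the $G$-action. By \eqref{eq:shift} this space is killed by the resultant of $c(t)$ and $c(t-a_i)$, which is not in $\fm$ for $a_i\gg0$. Hence the invariant part of the system \eqref{eq:limit} is eventually constant after localization. Now apply 1.
\end{proof}

Let $\cB$ be the algebra of $TU_P$-invariant differential operators on $U_P\times A$. It is a domain, graded by the translation action of $A$:
\[
\cB=\bigoplus_{\nu\in\Lambda}\cB_\nu,\qquad \cB_\nu=U(\mathfrak u_P)_\nu\otimes f_{-\nu}\,\CC[\fa^*].
\]
Here $U(\mathfrak u_P)_\nu$ denotes the left invariant operators of weight $\nu$ on $U_P$, and $\CC[\fa^*]=\cB_0$ the invariant operators on $A$. Thus $\cB_\nu$ is a free right $\CC[\fa^*]$-module, and it vanishes unless $\nu$ is a sum of positive roots. Put
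\[
C=\{\nu\in\Lambda\mid\langle v,\nu\rangle\leq0\text{ for all }v\in\cV\},\qquad\cB^{\log}=\bigoplus_{\nu\in C}\cB_\nu .
\]
Then $\cB^{\log}=\cB\cap\Gamma(\bO_0,\cA)$. So $Z\subset\cB^{\log}$, and $\zeta_0$ is the component of degree $0$ of $\zeta$.

\begin{lem}\label{lem:key}
Let $0\neq p\in Z$ and $b\in\cB$. If $\zeta b-b\zeta\in\cB^{\log}+\cB p$ for all $\zeta\in Z$, then $b\in\cB^{\log}+\cB p$.
\end{lem}
\begin{proof}
Write $\nu'\leq\nu$ if $\nu-\nu'\in C$. Since $\cV$ has non-empty interior, there is a linear form $\ell$ which is positive on $C\setminus\{0\}$. Suppose $b\notin\cB^{\log}$. Among the $\nu\notin C$ with $b_\nu\neq0$ choose one with $\ell(\nu)$ minimal. No $\nu'\leq\nu$ lies in $C$, and $b_{\nu'}=0$ for $\nu'<\nu$.

Let $\zeta b-b\zeta\equiv cp$ modulo $\cB^{\log}$. Then $c_{\nu'}=0$ for all $\nu'<\nu$. Indeed, for a minimal counterexample the left side would have no component in degree $\nu'$, whereas $(cp)_{\nu'}=c_{\nu'}p_0\neq0$. Comparing the components of degree $\nu$ gives
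\begin{equation}\label{eq:lead}
b_\nu\cdot\big(\zeta_0(\chi-\nu)-\zeta_0(\chi)\big)\in\cB_\nu\,p_0\qquad\text{for all }\zeta\in Z .
\end{equation}

The common zero set of the polynomials in brackets is the union over $w\in W_O$ of the affine subspaces $\{\chi\mid w\chi=\chi-\nu\}$. We claim that it has codimension at least two. For $w=1$ the set is empty, so otherwise the linear part of some $w$ is a reflection and $\nu=\chi-w\chi$ for some $\chi$. As $w$ has a fixed point, $\nu^\perp$ is then a reflecting hyperplane, and $\nu$ does not change sign on the chamber $\cV$. But $\nu$ is a non-zero sum of positive roots, so it is negative on strictly antidominant elements. This gives $\nu\in C$, a contradiction.

Hence these polynomials have no common factor, and \eqref{eq:lead} shows $b_\nu=b'p_0$ with $b'\in\cB_\nu$. Replace $b$ by $b-b'p$. The hypothesis still holds because $Z$ is commutative. The component in degree $\nu$ has disappeared, and all other changes occur in degrees with larger value of $\ell$. By Lemma \ref{lem:orbitfinite}(2) the order of $b$ has not increased. Operators of bounded order occur in only finitely many $\cB_\nu$, so the process ends.
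\end{proof}

\begin{prop}\label{prop:orbit}
The only central element of $H^1(O,\cD_O)^G$ is zero.
\end{prop}
\begin{proof}
Let $e$ be central. We first show that $ep=0$ for some non-zero $p\in Z$. By passing to symbols we see that $\cA_i$ is a sheaf of domains. The map $Z\to\Gamma(\cA_i)$ is injective, since an element $\zeta$ of its kernel has $\zeta_0=0$. As $\vartheta_i$ is integral over the normal ring $Z$, its minimal polynomial $c_i$ over the fraction field lies in $Z[t]$. For $a_i\geq1$ the monic irreducible polynomials $c_i(t)$ and $c_i(t-a_i)$ are different, so their resultant is non-zero.

Let $(Z\otimes Z)[t]$ act on $\cA_i(a)$ by left and right multiplication, with $t$ acting as $\vartheta_i$ from the right. By \eqref{eq:shift} both $c_i(t-a_i)\otimes1$ and $1\otimes c_i(t)$ act by zero. Thus their resultant kills $\cA_i(a)$, and it has non-zero image under the multiplication map $Z\otimes Z\to Z$. A product of such resultants kills $\cA(a)/\cA$. It also kills $H^1(\cA(a))$, because $H^1(\cA)=0$. By \eqref{eq:limit} some such product kills $e$, and we let $p$ be its image in $Z$.

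Consider the equivariant exact sequence of $Z$-bimodules
\[
0\longrightarrow\cD_O\overset{\cdot p}{\longrightarrow}\cD_O\longrightarrow\cD_O/\cD_Op\longrightarrow0 .
\]
The class $e$ is the coboundary of a $G$-invariant section $s$ of $\cD_O/\cD_Op$. Since $e$ is central, each $\zeta s-s\zeta$ is the class of an element of $Z$. The group $TU_P$ acts transitively on $U_P\times A$ with diagonalizable stabilizer, so taking invariant sections there is exact. Hence $s$ is represented on $U_P\times A$ by some $b\in\cB$, and $\zeta b-b\zeta\in Z+\cB p$. By Lemma \ref{lem:key} we may take $b\in\cB^{\log}$.

The sheaf $\cA/\cA p$ embeds into the direct image of $\cD_O/\cD_Op$ on $\bO$. Indeed, if $xq=q'p$ with $x$ a local equation of $\Sigma_i$, then $q'\in x\cA$, because $p$ is non-zero in the domain $\cA_i$; so $q\in\cA p$. We have shown that $s$ lies in this subsheaf over $\bO_0$. By invariance it does so over $G\cdot\bO_0=\bO$. Since $H^1(\cA)=0$, it lifts to a global section of $\cA$. Therefore $e=0$.
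\end{proof}

We return to $Y$. The next proposition is the reason why its singularities play no role.

\begin{prop}\label{prop:inject}
Restriction to the open orbit gives an injective map of $Z$-bimodules $\Ext^1_\cW(N,N)\to H^1(O,\cD_O)^G$.
\end{prop}
\begin{proof}
On $V^\circ=V'\setminus(Y\setminus O)$ the module $N$ is the direct image of $\cD_O$ under a closed embedding. By Kashiwara's equivalence its self-extensions there are classified by $H^1(O,\cD_O)$. This defines the map.

Let $0\to N\to M\to N\to0$ be in its kernel, and lift $1\in N$ to a $G$-invariant element $m_0\in M$. The sections of $N$ over $V^\circ$ are $\CC[O]_D\supset N$. By assumption there is $m\in\CC[O]_D$ with $mf=m_0f\in N$ for all $f\in I$. After averaging we may assume that $m$ is invariant. Then $m:\CC[V']\to\CC[O]$ is a $G$-linear map with $m(f)=(mf)(1)\in\CC[Y]$ for $f\in I$. It induces a $G$-linear map
\[
\CC[Y]\longrightarrow\CC[O]/\CC[Y],
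\]
which is zero because $\CC[O]$ is multiplicity free. So $m$ takes values in $\CC[Y]$, i.e.\ $m\in N$. Now $1\mapsto m_0-m$ splits the extension.
\end{proof}

To pass to the completion we need a finiteness result. The following lemma replaces the quasi-degrees of \cite{MMW}.

\begin{lem}\label{lem:qdeg}
Let $F$ be a finitely generated equivariant $\CC[Y]$-module and $J\subset\CC[Y]$ a $G$-stable ideal. There is a monic $c\in\fZ[t]$ such that $c(n)$ kills $J^nF/J^{n+1}F$ for all $n\geq0$. For all $n\in\mathbb Z$, the element $c(n)$ also kills the cohomology of the sheaf on $\operatorname{Proj}\gr_J\CC[Y]$ associated to $(\gr_JF)(n)$.
\end{lem}
\begin{proof}
The algebra $R=(\gr_J\CC[Y])^U$ is finitely generated, and $(\gr_JF)^U$ is a finitely generated $R$-module. Both are graded by pairs $(\chi,n)$, where $\chi$ is the weight. The module has a finite filtration whose quotients are shifts of graded domains $R/\mathfrak p$. The degrees of $R/\mathfrak p$ form a monoid on which $\chi$ determines $n$, since $\CC[Y]$ is multiplicity free. So $n$ is a linear function of $\chi$ on this monoid.

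We obtain finitely many affine functions $\ell_j$ such that each highest weight $\chi$ of $J^nF/J^{n+1}F$ satisfies $n=\ell_j(\chi)$ for some $j$. Put $c(t)=\prod_{j,w}(t-\ell_j(w\cdot\chi))$, where $w$ runs through the Weyl group with its $\rho$-shifted action. Its coefficients lie in $\fZ$ by Harish-Chandra's theorem, and the first claim follows.

If we substitute the degree operator for $t$, we get a differential operator on $\gr_JF$ which is zero. It is then zero on all localizations of $\gr_JF$, and hence on \v Cech cohomology.
\end{proof}

\begin{prop}\label{prop:finite}
For finitely generated equivariant $\CC[Y]$-modules $F,F'$, the $\fZ_\fm$-modules $\mathsf E^j(F,F'):=\Ext^j_\cW(F_D,F'_D)_\fm$ are finitely generated.
\end{prop}
\begin{proof}
The groups $\mathsf E^j$ vanish if either argument is killed by an element of $\fZ\setminus\fm$. This applies to the elements $c(n)$ of Lemma \ref{lem:qdeg} for $|n|\gg0$. By \eqref{eq:adj}, $\mathsf E^j(F,-)$ commutes with direct limits. We also apply it to complexes.

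We use induction on the dimension of the support of $F'$. After filtering $F'$ we may assume that it is killed by the ideal $J$ of the closure $Y'$ of an orbit $O'$. Then $F'_D$ is $J$-power torsion for the right action of $\CC[V']$, and so is its minimal injective resolution. Hence \eqref{eq:adj} gives $\mathsf E^j(F,F')=\varinjlim\mathsf E^j(F/J^nF,F')$. This system is eventually constant by Lemma \ref{lem:qdeg}. So we may assume $JF=0$ as well.

Let $J'$ be the ideal of $Y'\setminus O'$, let $\widetilde Y$ be the blow-up of $Y'$ along $J'$, and let $\cF$ be the sheaf on $\widetilde Y$ associated to $\bigoplus J'^nF'$. Then
\[
R\Gamma(O',F')=\varinjlim_nR\Gamma(\widetilde Y,\cF(-n)),
\]
and $\cF(-n)/\cF(-n+1)$ is associated to $(\gr_{J'}F')(-n)$. By Lemma \ref{lem:qdeg} the system is eventually constant after applying $\mathsf E^j(F,-)$. For each $n$ the cone of $F'\to R\Gamma(\widetilde Y,\cF(-n))$ has finitely generated cohomology supported on $Y'\setminus O'$. By induction it therefore suffices to treat $\mathsf E^j(F,R\Gamma(O',F'))$.

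The modules $F,F'$ restrict to homogeneous vector bundles $\cE,\cE'$ on $O'$. By adjunction and Kashiwara's equivalence, the last group is the localization of $H^j(O',\cE'\otimes\cD_{O'}\otimes\cE^\vee)^G$. We conclude by Lemma \ref{lem:orbitfinite}(3) for $O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Choose generators $x_1,\ldots,x_s$ of $\fm$ and let $\mathsf K_k$ be the Koszul complex of $x_1^k,\ldots,x_s^k$. If $M$ is a noetherian module over a ring in which the $x_i$ are central, the inverse systems $H_q(\mathsf K_k\otimes M)$, $q>0$, are pro-zero. This applies to $N$, viewed as a module over $\fZ\otimes D$, and to finitely generated $\fZ_\fm$-modules. The conclusion is also clear for modules killed by $\fm$.

Let $\mathsf C(-)$ be either $R\Hom_\cW(N,-)$ or $\CC_\beta\otimes^L_{U(\fg)}-$. In the first case the $H^j\mathsf C(N)$ have finitely generated localizations by Proposition \ref{prop:finite}. In the second case they are killed by $\fm$. The two spectral sequences of $\mathsf K_k\otimes\mathsf C(N)=\mathsf C(\mathsf K_k\otimes N)$ therefore show that the natural map
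\[
\big\{H^j\mathsf C(N)\otimes_\fZ\fZ/\fm^k\big\}_k\longrightarrow\big\{H^j\mathsf C(N_k)\big\}_k
\]
has pro-zero kernel and cokernel. In the second case the left side is the constant system $\hM^\beta_{Y,-j}$, which proves 2.

In the first case we obtain an isomorphism of $Z$-bimodules
\[
\Ext^1_\cW(N,N)\otimes_\fZ\widehat\fZ_\fm\simeq\varprojlim_k\Ext^1_\cW(N,N_k).
\]
The central elements form the kernel of the $\fZ$-linear map $e\mapsto(\zeta e-e\zeta)_\zeta$, where $\zeta$ runs through finitely many generators of $Z$. On $\Ext^1_\cW(N,N)$ this map is injective by Propositions \ref{prop:orbit} and \ref{prop:inject}. It remains injective after the flat base change to $\widehat\fZ_\fm$, which proves 1.
\end{proof}

\section{Tautological systems and Mixed Hodge Modules}

In this section we define the obstructions to a Hodge structure on an object of $\cC$ and show that they vanish for the $\Phi(N_k)$. We treat two cases together: $K=\CC$ with $\beta$ real, and $K=\overline\QQ$ with $\beta$ rational.

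Let $\MHM(X,K)$ be the category of algebraic mixed Hodge modules with coefficients in $K$. For $K=\overline\QQ$ it arises from the category of \cite{Sa} by extension of scalars. The $\cD$-module underlying an object is then a direct summand of the $\cD$-module of a rational mixed Hodge module. For $K=\CC$ it arises in the same way from real mixed Hodge modules \cite[\S 13.5]{Mo}; see \cite[\S 1]{GRSSW}. We use the following standard facts.

\begin{enumerate}
\item[(a)] $\MHM(pt,K)$ is the category of representations of a connected pro-algebraic group $\cG$, and $\Ext^2$ vanishes in it \cite{Be}. For $K=\CC$ it is the category of bigraded vector spaces with an endomorphism $\delta$ which strictly lowers both degrees. On tensor products $\delta$ acts as a derivation \cite{De}.
\item[(b)] By the six functor formalism, the groups $\Hom$ and $\Ext^1$ between the perverse sheaves underlying two mixed Hodge modules carry mixed Hodge structures. Evaluation and composition of homomorphisms respect them. By (a), each Hodge class in $\Ext^1$ comes from an extension of mixed Hodge modules.
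\item[(c)] The Fourier-Laplace transformation lifts to mixed Hodge modules whose underlying $\cD$-module is monodromic. Indeed, it is given by pull-back to $V'\times V$, vanishing cycles along the pairing, and restriction to $\{0\}\times V$ (\cite[\S 7]{Bry}, \cite[Proposition 10.3.18]{KS}; cf.\ \cite{RW}).
\end{enumerate}

Let $\cC_j\subset\cC$ consist of the objects of Loewy length at most $j$.

\begin{lem}\label{lem:proj}
There are surjections $\cdots\to P_2\to P_1$ in $\MHM(V',K)$ such that, as $D$-modules, $P_j$ is a projective generator of $\cC_j$ and $P_j=P_{j+1}/\rad^jP_{j+1}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:simples} each simple object $L$ of $\cC$ underlies a pure Hodge module. Let $P_1$ be their direct sum. Given $P_j$, put $E_L=\Ext^1(P_j,L)$. The identity of $E_L$ is a Hodge class in $\Ext^1(P_j,E_L^*\otimes L)$. By (b) the universal extension
\[
0\longrightarrow\bigoplus_LE_L^*\otimes L\longrightarrow P_{j+1}\longrightarrow P_j\longrightarrow0
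\]
can be realized in $\MHM(V',K)$.

The category $\cC$ has finite length and finite-dimensional $\Hom$ and $\Ext^1$. So $P_1$ has a projective cover $\widehat P$ among its pro-objects. We have
\[
\Ext^1(\widehat P/\rad^j\widehat P,L)=\Hom(\rad^j\widehat P/\rad^{j+1}\widehat P,L),
\]
which says that $\widehat P/\rad^{j+1}\widehat P$ is the universal extension of $\widehat P/\rad^j\widehat P$. By induction $P_j\simeq\widehat P/\rad^j\widehat P$.
\end{proof}

Let $R_j$ be the endomorphism algebra of the $K$-perverse sheaf underlying $P_j$. By (b), $\cG$ acts on $R_j$ by automorphisms, compatibly with the surjections $R_{j+1}\to R_j$. We use $\Hom(P_j,-)$ to identify $\cC_j$ with the finite-dimensional right modules over $R_j\otimes_K\CC$.

An object $M$ of $\cC_j$ underlies an object of $\MHM(V',K)$ if and only if it has a $K$-form $M_K$ with a compatible action of $\cG$. Necessity follows from (b). For sufficiency take the mixed Hodge module
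\[
M_K\otimes_{R_j}P_j=\operatorname{coker}(M_K\otimes R_j\otimes P_j\to M_K\otimes P_j).
\]

We consider two kinds of derivations $\eta$ of the rings $R_j\otimes_K\CC$. The first are given by elements of $\operatorname{Lie}\cG$. The second are the maps $1\otimes\p$, where $\p$ is a derivation of $\CC$ over $K$. For $M\in\cC_j$ let $M^\eta$ be the group $M\oplus M$ with the action
\[
(m,m')\,r=(mr,\;m'r+m\,\eta(r)).
\]
This does not depend on $j$ and defines an exact functor on $\cC$. The sequence $0\to M\to M^\eta\to M\to0$ gives a class
\[
\theta_\eta(M)\in\Ext^1_\cC(M,M),
\]
and $f\circ\theta_\eta(M)=\theta_\eta(M')\circ f$ for every morphism $f:M\to M'$. A splitting is the same as an additive map $\nabla:M\to M$ with
\begin{equation}\label{eq:nabla}
\nabla(mr)=\nabla(m)r+m\,\eta(r).
\end{equation}
In particular $\theta_\eta(M)=0$ if $M$ underlies an object of $\MHM(V',K)$. There is the following converse.

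\begin{prop}\label{prop:crit}
Let $M\in\cC$ satisfy $\theta_\eta(M)=0$ for all $\eta$.
\begin{enumerate}
\item If $K=\CC$, then $M$ underlies an object of $\MHM(V',\CC)$.
\item If $K=\overline\QQ$, then $M$ is a direct summand of a module in $\cC$ which underlies an object of $\MHM(V',\overline\QQ)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M\in\cC_j$ and $R=R_j$. We first show that $M$ has a $K$-form. A basis of $M$ gives a complex point $x$ of the $K$-variety of $n$-dimensional $R$-modules. Let $X$ be the smallest closed $K$-subvariety containing $x$. The tangent space of $X$ at $x$ consists of the vectors $\p x$, where $\p$ is a derivation of $\CC$ over $K$. By \eqref{eq:nabla} these are tangent to the $GL_n$-orbit of $x$. As $x$ is a generic point of $X$, the closure of $GL_n\cdot X$ has the same dimension as this orbit. So the orbit is open in an irreducible $K$-variety and contains a $K$-point. From now on $M$ denotes the $K$-form.

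Let $\cG_R$ be the image of $\cG$ in $\operatorname{Aut}(R)$, and put
\[
\widetilde\cG=\{(g,\phi)\in\cG_R\times GL(M)\mid\phi(mr)=\phi(m)\,g(r)\text{ for all }m,r\}.
\]
By \eqref{eq:nabla} the projection $\widetilde\cG\to\cG_R$ is surjective on Lie algebras. It is therefore surjective. Its kernel $\operatorname{Aut}_R(M)$ is connected, being open in a vector space.

1. Pull this extension back along the map $\mathbb G_m^2\to\cG_R$ which defines the bigrading. An extension of a torus by a connected linear group splits, since a maximal torus surjects onto the quotient with connected kernel. So $M$ becomes a bigraded $R$-module. Choose $\nabla$ as in \eqref{eq:nabla} for $\eta=\delta$, and discard those homogeneous components of $\nabla$ which do not strictly lower both degrees. Then \eqref{eq:nabla} still holds. By (a) we have defined a compatible action of $\cG$ on $M$.

2. Let $\widetilde R$ be the space of regular maps $f:\cG_R\to M$, with $(fr)(g)=f(g)\,g(r)$. Right translation is a compatible action of $\cG$, and evaluation at $1$ is $R$-linear. For $g\in\cG_R$ consider the space of linear maps $\phi:M\to M$ with $\phi(mr)=\phi(m)g(r)$. Since $\widetilde\cG\to\cG_R$ is onto, these spaces have constant dimension. They form a vector bundle on the affine variety $\cG_R$, so there is a section $g\mapsto\phi_g$ with $\phi_1=\mathrm{id}$. The map $m\mapsto(g\mapsto\phi_g(m))$ is an $R$-linear splitting of the evaluation. Its image lies in a finite-dimensional $\cG$-stable submodule of $\widetilde R$, which is the required object.
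\end{proof}

\begin{prop}\label{prop:vanish}
We have $\theta_\eta(\Phi(N_k))=0$ for all $k$ and all $\eta$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:loc} this class corresponds to an extension
\begin{equation}\label{eq:ext}
0\longrightarrow N_k\longrightarrow M_k\longrightarrow N_k\longrightarrow0
\end{equation}
in $\cW$ with $\Phi(M_k)=\Phi(N_k)^\eta$. Pull it back along $N\to N_k$. Naturality of $\theta_\eta$ for the maps $N_{k+1}\to N_k$ shows that we get an element of $\varprojlim\Ext^1_\cW(N,N_k)$. Naturality for the endomorphisms given by $Z$ shows that this element is central. It vanishes by Theorem \ref{thm:rigid}, so $N\to N_k$ lifts to a morphism $N\to M_k$.

By Lemma \ref{lem:proj}, $\Phi(N_k)$ is a quotient of a module $Q\in\cC$ which underlies a mixed Hodge module. By Lemma \ref{lem:functors}(1), $\fm Q$ underlies a Hodge submodule, and by induction so does $\fm^kQ$. We may therefore assume $\fm^kQ=0$. Then $\Phi(N_k)^\eta$ is a quotient of $Q^\eta\simeq Q\oplus Q$, and hence $\fm^kM_k=0$. So the morphism $N\to M_k$ factors through $N_k$ and splits \eqref{eq:ext}.
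\end{proof}

We now come to the main results. Recall that $G$ is connected reductive, and that $Y\subset V'$ is any irreducible closed $G$-stable subvariety with a dense $B$-orbit.

\begin{thm}\label{thm:main}
Let $i\geq0$.
\begin{enumerate}
\item If $\beta$ is real, then $\hM^\beta_{Y,i}$ underlies a complex mixed Hodge module on $V'$.
\item If $\beta$ is real and $Y$ is a cone, then $\cM^\beta_{Y,i}$ underlies a complex mixed Hodge module on $V$. In particular this holds for the tautological system $\cM^\beta_Y$.
\item If $\beta$ is not real and $\cM^\beta_{Y,i}\neq0$, then $\cM^\beta_{Y,i}$ does not underlie a complex mixed Hodge module.
\end{enumerate}
\end{thm}
\begin{proof}
1. Choose $l\gg k\gg0$ as in Theorem \ref{thm:rigid}(2). Consider the additive functor
\[
\Psi(Q)=\operatorname{im}\big(F_i(Q)\to F_i(Q/\fm^kQ)\big)
\]
from $\cC$ to itself. By Lemma \ref{lem:functors} it lifts to mixed Hodge modules, and we have $\hM^\beta_{Y,i}\simeq\Psi(\Phi(N_l))$. By Propositions \ref{prop:vanish} and \ref{prop:crit}(1), $\Phi(N_l)$ underlies a complex mixed Hodge module.

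2. The homotheties permute the finitely many $B$-orbits in $Y$, so they preserve each of them. Hence all objects of $\cC$ are monodromic, and we apply (c).

3. Let $S$ be the connected center of $G$. The left action of its Lie algebra on $\hM^\beta_{Y,i}$ is given by $\beta$. So $\cM^\beta_{Y,i}$ is $S$-equivariant up to a twist by $\beta$. For a suitable orbit map $S\to V$, some cohomology module of its inverse image is therefore a non-zero local system with monodromy $\exp(\pm2\pi\sqrt{-1}\beta)$. If this underlies a graded polarizable variation of mixed Hodge structures, its monodromy eigenvalues have absolute value one. Then $\beta$ is real on the cocharacters of $S$, and so $\beta$ is real.
\end{proof}

\begin{thm}\label{thm:rat}
Let $Y$ be a cone and let $\beta$ be rational. Then each $\cM^\beta_{Y,i}$ is a direct summand of the $\cD$-module underlying a rational mixed Hodge module. In particular, its perverse sheaf has quasi-unipotent local monodromy.
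\end{thm}
\begin{proof}
Take $K=\overline\QQ$. By Propositions \ref{prop:vanish} and \ref{prop:crit}(2), $\Phi(N_l)$ is a direct summand of some $Q\in\cC$ which underlies an object of $\MHM(V',\overline\QQ)$. So $\cM^\beta_{Y,i}$ is a direct summand of the Fourier-Laplace transform of $\Psi(Q)$, which underlies an object of $\MHM(V,\overline\QQ)$. This gives the first claim. Rational mixed Hodge modules have quasi-unipotent local monodromy, and this property passes to direct summands.
\end{proof}

\begin{rem}
If $\End(\cM_Y^\beta)=\CC$, the structure of Theorem \ref{thm:main} is unique up to tensor product with a one-dimensional Hodge structure. Indeed, for two such structures the group $\Hom$ in (b) is one-dimensional, and evaluation is an isomorphism. By \cite[Proposition 1.15]{Re} this applies to GKZ-systems. For the parameters allowed in \cite[Theorem 3.5]{Re} we thus recover, up to such a twist, the complexification of the structure constructed there.
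\end{rem}

\begin{rem}
The proof gives no formula for the Hodge filtration. We also do not know whether Theorem \ref{thm:main} remains true if $Y$ is only assumed to have finitely many $G$-orbits. Both Lemma \ref{lem:simples} and Proposition \ref{prop:inject} use the dense Borel orbit.
\end{rem}

\end{document}
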